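\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mms}{\textup{\textsc{mms}}\xspace}
\newcommand{\pmms}{\textup{\textsc{pmms}}\xspace}
\newcommand{\efx}{\textup{\textsc{efx}}\xspace}

\title{From EFX to Maximin Shares by Pricing the Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Envy-freeness up to any good (\efx) and maximin share fairness (\mms) are two standard criteria for dividing indivisible goods. Amanatidis, Birmpas and Markakis proved that, for additive valuations, \efx implies $\frac47$-\mms, and that the factor cannot exceed $\frac{8}{13}$ for four or more agents, or $0.5914$ for many agents. We give a simpler proof of this theorem. The guarantee takes one paragraph: we price the goods and inspect the cheapest bundle of a maximin share partition. The bound $0.5914$ follows from an instance with $78$ agents and small integer values. Adding a flat discount to the prices also yields a short proof of the optimal factor $\frac{10}{17}$, which was known through a nonlinear weight function.
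\end{abstract}

\section{Introduction}

This note concerns the relation between two notions of fairness for indivisible goods. An allocation is \efx if any envy between two agents disappears once any positively valued good is taken out of the envied bundle. It is $\alpha$-\mms if each agent gets an $\alpha$ fraction of what she could secure by dividing the goods herself and choosing last. The first condition compares two bundles at a time, while the second involves all partitions of the goods. How much of the second does the first enforce? The central result of Amanatidis, Birmpas and Markakis \cite[Prop.~3.4]{ABM18} places the answer between $4/7$ and $0.5914$, and the exact value is now known to be $10/17$ \cite{CEKS13,Qin26}.
\medskip

\noindent{\bf Contribution.}
We simplify the proofs of these results. Neither the constants nor the idea of weighting the goods is new. The simplification comes from letting the weight of a good, which we call its price, depend on the bundle that holds it. Every allocated bundle then meets a common budget by construction, and it only remains to see how much value this budget can buy.
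\begin{itemize}[label={--},itemsep=0.5ex]
\item Section~\ref{sec:main} proves the whole theorem of \cite{ABM18}. Goods in other agents' bundles of size one or two get fixed prices, and all remaining goods are priced at their value. No agent is ever removed, and no lemma about maximin shares is needed. The instance behind the bound $0.5914$ has $78$ agents instead of $1{,}631{,}721$.
\item Section~\ref{sec:tight}, which is not needed for that theorem, obtains the factor $10/17$ by the same argument and one more linear inequality. For completeness it also proves tightness and covers pairwise maximin share fairness (\pmms).
\end{itemize}

\noindent{\bf Related Work.}
Maximin shares are due to Budish \cite{Budish11}, and \efx and \pmms to Caragiannis et al.~\cite{CKMPSW16}. The proof of the factor $4/7$ in \cite{ABM18} uses a monotonicity lemma to remove agents holding one good, classifies the other bundles as good or bad, removes bad goods two at a time, and then counts what is left. We keep its two elementary estimates, recorded in \eqref{eq:basic}, and replace the rest.

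Chen, Epstein, Kleiman and van Stee \cite{CEKS13} showed that the price of anarchy of selfish machine covering is $17/10$, and determined it exactly for up to seven machines. Qin \cite{Qin26} showed that their problem is equivalent to ours and established the factor $10/17$ for \efx and \pmms. Both works use the weight function that equals $x/(1+x)$, $x/(2-x)$ and $1/2$ on three consecutive intervals. In \cite{Qin26}, after a pruning step, a lemma with three cases bounds the weight of an allocated bundle. A second lemma bounds the weight of a valuable set, using concave minimization and inequalities between rational functions. With our prices the first lemma is immediate and the second takes a few lines of linear arithmetic. Our instances, apart from a four-agent one taken from \cite{ABM18}, are a variant of the construction of \cite{CEKS13}, as presented in \cite{Qin26}. We end its recursion with bundles of three equal goods instead of six.

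Weighting arguments go back to the analysis of First Fit for bin packing \cite{JDUGG74}, and our ``value minus discount'' resembles the ``size plus bonus'' of D\'osa and Sgall \cite{DS13}. Bounding a maximin share by what a budget can buy is also the idea behind the AnyPrice share of Babaioff, Ezra and Feige \cite{BEF21}.

\section{Preliminaries}\label{sec:prelim}

There are $n$ agents and a finite set $M$ of goods. Agent $i$ has a nonnegative additive valuation $v_i$. An allocation $(A_1,\dots,A_n)$ is a partition of $M$ into $n$ possibly empty bundles.

\subsection{Fairness Concepts}

\begin{definition}
An allocation is \efx if $v_i(A_j\setminus\{g\})\le v_i(A_i)$ for all agents $i,j$ and all $g\in A_j$ with $v_i(g)>0$.
\end{definition}

\begin{definition}
Let $\mu_i(k,S)$ be the maximum of $\min_j v_i(T_j)$ over all partitions $(T_1,\dots,T_k)$ of $S\subseteq M$. An allocation is $\alpha$-\mms if $v_i(A_i)\ge\alpha\,\mu_i(n,M)$ for all $i$. It is \pmms if $v_i(A_i)\ge\mu_i(2,A_i\cup A_j)$ for all $i\ne j$.
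\end{definition}

Guarantees are proved for one agent at a time. Given an \efx allocation, call this agent $1$ and write $v=v_1$ and $\mu=\mu_1(n,M)$. A \emph{maximin share partition} is one that attains $\mu$. We discard the goods with $v(g)=0$, which affects neither $\mu$ nor her \efx inequalities. If $v(A_1)=0$, then every other bundle has at most one good, so $|M|<n$ and $\mu=0$. We may therefore assume $v(A_1)>0$ and scale $v$ as we like.

A bundle \emph{other than $A_1$} is a \emph{singleton}, a \emph{pair}, or \emph{large} if it has one, two, or at least three goods, respectively. By \efx,
\begin{equation}\label{eq:basic}
v(g)\le v(A_1)\ \text{ if $g$ lies in a pair,}\qquad
v(A_j)\le\tfrac32\,v(A_1)\ \text{ if $A_j$ is large.}
\end{equation}
For the first inequality, remove the other good of the pair. For the second, remove the least valuable good, which leaves at least two thirds of the value.

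\section{EFX Allocations}\label{sec:main}

The following is Proposition~3.4 of \cite{ABM18}, with an explicit threshold in place of ``large $n$''.

\begin{theorem}\label{thm:main}
Every \efx allocation is $\frac47$-\mms. For each $n\ge4$ there is an \efx allocation that is not $\alpha$-\mms for any $\alpha>\frac8{13}$, and for each $n\ge78$ there is one that is not $\alpha$-\mms for any $\alpha>\frac{36}{61}$. Note that $\frac{36}{61}<0.5914$.
\end{theorem}

\begin{proof}
Scale so that $v(A_1)=4$, and give each good the price
\[
p(g)=\begin{cases}
6&\text{if $g$ lies in a singleton,}\\
3&\text{if $g$ lies in a pair,}\\
v(g)&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:basic}, every $A_j$ costs at most $6$, and $A_1$ costs only $4$. Hence the cheapest bundle $T$ of a maximin share partition costs less than $6$. So $T$ contains no good from a singleton, and at most one good from all the pairs together. That good is worth at most $4$ and costs $3$, while the other goods of $T$ are worth what they cost. Thus $\mu\le v(T)\le p(T)+1<7$, which proves the guarantee.

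For the negative statements, take the two instances below, with $4$ and $78$ agents. All agents have the same valuation, and goods are written as their values. The first instance is from \cite{ABM18}.
\begin{center}
\begin{tabular}{@{}rlll@{}}
\toprule
$n$ & $A_1$ & Other bundles & The same goods, regrouped\\
\midrule
$4$ & $\{4,1,1,1,1\}$ & $1\times\{4,4,4\}$ & $4\times\{8,4,1\}$\\
 & & $2\times\{8,8\}$ & \\
\midrule
$78$ & $\{6,6,6,6,6,6\}$ & $6\times\{19,17,17\}$ & $6\times\{36,19,6\}$\\
 & & $12\times\{8,7,7,7,7,7\}$ & $12\times\{36,17,8\}$\\
 & & $20\times\{18,18,18\}$ & $60\times\{36,18,7\}$\\
 & & $39\times\{36,36\}$ & \\
\bottomrule
\end{tabular}
\end{center}
Here $v(A_1)$ is $8$ and $36$, respectively. Every other bundle is worth exactly $v(A_1)$ once its least valuable good is removed. So $A_1$ is the poorest bundle and the allocations are \efx for all agents. The last column shows that $\mu=13$ and $\mu=61$, respectively. For larger $n$, give each additional agent one new good of value $\mu$. This preserves \efx and the maximin share.
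\end{proof}

\section{The Tight Guarantee of EFX and PMMS Allocations}\label{sec:tight}

To improve on $4/7$ we lower the budget from $\frac32v(A_1)$ to $\frac65v(A_1)$. A large bundle may now exceed the budget. In that case we take a third of the excess off the price of each of its goods.

\begin{theorem}\label{thm:tight}
Every \efx allocation for $n$ agents is $\frac{10n}{17n-2}$-\mms, and hence $\frac{10}{17}$-\mms. No constant larger than $\frac{10}{17}$ is valid for all $n$.
\end{theorem}

\begin{proof}
Scale so that $v(A_1)=10$. Price a good at $12$ if it lies in a singleton and at $6$ if it lies in a pair. If a large bundle is worth $12+3d$ with $d>0$, give each of its goods the \emph{discount} $d$, that is, the price $p(g)=v(g)-d$. Price all remaining goods at their value. A discounted good has $v(g)\ge 2+3d$ by \efx, and $12+3d\le15$ by \eqref{eq:basic}. Therefore
\begin{equation}\label{eq:discount}
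d\le1\qquad\text{and}\qquad p(g)\ge2+2d .
\end{equation}
In particular, all prices are positive.

Every $A_j$ costs at most $12$ and $A_1$ costs $10$, so a maximin share partition has a bundle $T$ with $p(T)\le12-2/n$. As before, $T$ contains no good from a singleton and at most one good from the pairs. Suppose it contains $r$ discounted goods, with total discount $D$. By \eqref{eq:discount}, we have $D\le r$, and these goods cost at least $2r+2D$.
\begin{itemize}[label={--},itemsep=0.5ex]
\item If $T$ has no good from a pair, then $r=0$ or $2+2D<12$. So $D\le5$.
\item If $T$ has such a good, its value exceeds its price by at most $4$. The rest of $T$ costs less than $6$, so $r\le1$ or $4+2D<6$. Either way $D\le1$.
\end{itemize}
In both cases $\mu\le v(T)\le p(T)+5\le17-2/n$, which proves the guarantee.

For tightness we extend the $78$-agent instance, which is the case $k=1$ of the following family. Fix an integer $k\ge0$ and put
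\[
x=5\cdot4^k-2,\qquad y=2\cdot4^k-1,\qquad
t_j=\frac{4^j-1}{3},\qquad c_j=6\cdot10^{k-j}\qquad(0\le j\le k).
\]
There are $n=c_0+3(c_1+\dots+c_k)=8\cdot10^k-2$ identical agents. The bundles are:
\begin{itemize}[label={--},itemsep=0.5ex]
\item $A_1$, consisting of six goods of value $y-t_k=x/3$;
\item for each $1\le j\le k$, $c_j$ bundles $\{x+t_j,\,x-t_j,\,x-t_j\}$;
\item for each $1\le j\le k$, $2c_j$ bundles with one good of value $y+t_j$ and five of value $y-t_{j-1}$;
\item $c_0/3$ bundles $\{x,x,x\}$ and $n/2$ bundles $\{2x,2x\}$.
\end{itemize}
Since $t_0=0$, $c_k=6$ and $10c_j=c_{j-1}$, the same goods can be regrouped into
\[
c_j\times\{2x,\;x+t_j,\;y-t_j\}\quad(0\le j\le k),\qquad
2c_j\times\{2x,\;x-t_j,\;y+t_j\}\quad(1\le j\le k).
\]
These are $n$ sets of value $3x+y$. Each takes one good from a bundle of size two, one from a bundle of size three, and one from a bundle of size six. So the list above does have $n/2+n/3+n/6=n$ bundles, and $\mu=3x+y$.

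We have $v(A_1)=2x$. Every other bundle is worth exactly $2x$ without its least valuable good; for those of size six this is because $5y+t_j-4t_{j-1}=5y+1=2x$. Hence the allocation is \efx, and
\[
\frac{v(A_1)}{\mu}=\frac{10\cdot4^k-4}{17\cdot4^k-7}\longrightarrow\frac{10}{17}
\qquad\text{as }k\to\infty.\qedhere
\]
\end{proof}

The large instances of \cite{ABM18,Qin26} are also \pmms. Ours can be made so by Qin's device of taking seven copies \cite{Qin26}.

\begin{corollary}
Every \pmms allocation for $n$ agents is $\frac{10n}{17n-2}$-\mms. No constant larger than $\frac{10}{17}$ is valid for all $n$.
\end{corollary}

\begin{proof}
As observed in \cite{CKMPSW16}, \pmms implies \efx. Indeed, if $g\in A_j$ has $v_i(g)>0$ and $v_i(A_j\setminus\{g\})>v_i(A_i)$, then agent $i$ strictly prefers both $A_i\cup\{g\}$ and $A_j\setminus\{g\}$ to $A_i$. So Theorem~\ref{thm:tight} gives the guarantee.

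For tightness, take seven copies of the instance above. Replace the seven copies of $A_1$ by six bundles of seven goods of value $x/3$, and one bundle consisting of a new good of value $2x$. Agent $1$ receives the new good, and her maximin share is still at least $3x+y$. In any split of $A_1\cup A_j$ into two sets, either one set is $A_1$, or the set without the new good is a proper subset of $A_j$. In both cases some set is worth at most $2x$. Letting every other agent value only her own goods, we obtain a \pmms allocation.
\end{proof}

\section{Discussion}

Both guarantees come from one averaging step, which also records the dependence on $n$. In Section~\ref{sec:main} we in fact have $p(T)\le6-2/n$. This gives the factor $\frac{4n}{7n-2}$, which also appears within the proof in \cite{ABM18} and is attained at $n=4$. The factor $\frac{10n}{17n-2}$ is attained at $n=6$, by the case $k=0$ of our family. We do not determine the exact factor for every $n$. Our guarantee approaches $10/17$ at rate $1/n$, whereas our instances do so at rate $n^{-\log_{10}4}$, and it would be interesting to know the true rate.

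\end{document}
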